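\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Zd}{{\mathbb{Z}^d}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\oP}{\overline{\mathbb{P}}}
\newcommand{\oE}{\overline{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rs}{\rightsquigarrow}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\br}[1]{\big\langle #1\big\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Uniformity of hitting times of the contact process without averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

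\begin{abstract}
Consider the supercritical contact process on $\mathbb Z^d$, conditioned on survival, with hitting times $t(x)$ and time constant $\mu$. We prove that the $L^1$ distance between $t((n+1)x)-t(nx)$ and $\mu(x)$ is at most $C_\varepsilon|x|^{5/6+\varepsilon}$ for all $x$ and all $n$. Hence $nx$ is infected before $(n+1)x$ with a probability that tends to one as $|x|\to\infty$, uniformly in $n$, and the mean of $t(nx)$ is strictly increasing in $n$ for all but finitely many $x$. Heydenreich, Hirsch and Valesin had obtained both orderings in the Ces\`aro sense. We also deduce that the infection front is locally flat in almost every direction. The results hold in every dimension and need no assumption on the asymptotic shape. The proof removes time slabs from the graphical construction and controls the resulting change of law by a contraction argument from the theory of parallel sets.
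\end{abstract}

\maketitle

\section{Introduction}
\subsection{The contact process}
In the contact process on $\Zd$, $d\ge1$, every site is healthy or infected. An infected site recovers at rate $1$ and infects each of its neighbors at rate $\lambda$. We use the graphical construction by Poisson processes of recovery marks and arrows, and write $(x,s)\rs(y,t)$ when an infection path leads from $(x,s)$ to $(y,t)$. The process started from $A\subset\Zd$ is
\[
\xi^A_t=\{y\in\Zd:\ (x,0)\rs(y,t)\text{ for some }x\in A\}.
\]
Reversing time and all arrows preserves the law of the construction. This is called \emph{self-duality}. Background can be found in \cite[Part I]{Ligge99}.

\subsection{Conditioning on survival}
Let $o$ be the origin and let $\{o\rs\infty\}$ be the event that $\xi^o_t\ne\varnothing$ for all $t$. We fix $\lambda$ above the critical value, so that $\rho=\P(o\rs\infty)>0$, and put $\oP=\P(\,\cdot\mid o\rs\infty)$, with expectation $\oE$.

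We write $|\cdot|$ for the $1$-norm and $\N=\{0,1,\dots\}$. Constants $c,C>0$ may change from line to line. They depend only on $d$, $\lambda$ and the exponents in the statement at hand. A quantity is $O(n^{-\infty})$ if it is $O(n^{-p})$ for every $p$.

\subsection{Results}
The \emph{hitting time} of $x\in\Zd$ is $t(x)=\inf\{s\ge0:x\in\xi^o_s\}$. For $x\in\Rd$ we set $t(x)=t([x])$, where $[x]$ is the coordinatewise integer part. By the shape theorem \cite{DurreGriff82,BezuiGrimm90,GaretMarch12}, there is a norm $\mu$ on $\Rd$ such that $t(x)/\mu(x)\to1$ as $|x|\to\infty$, $\oP$-almost surely.

This gives no information on $t((n+1)x)-t(nx)$ when $n$ is much larger than $|x|$. Heydenreich, Hirsch and Valesin \cite[Theorem 1.1]{HHV} proved that these increments have the expected sign for most $n$:
\begin{equation}\label{eq:HHV}
\begin{split}
&\lim_{|x|\to\infty}\liminf_{n\to\infty}\frac1n\sum_{k<n}\oP\big(t(kx)\le t((k+1)x)\big)=1,\\
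&\lim_{|x|\to\infty}\liminf_{n\to\infty}\frac1n\,\#\big\{k<n:\ \oE[t(kx)]\le\oE[t((k+1)x)]\big\}=1.
\end{split}
\end{equation}
However large $x$ is, \eqref{eq:HHV} allows a set of exceptional indices of positive density. Our main result shows that there are no exceptional indices, and it determines every increment up to a power-law error.

\begin{theorem}[Uniformity without averaging]\label{mainThm}
For every $\eps>0$ there is $C$ such that, for all $x\in\Zd\setminus\{o\}$,
\begin{equation}\label{eq:main}
\sup_{n\in\N}\ \oE\,\big|t((n+1)x)-t(nx)-\mu(x)\big|\le C|x|^{5/6+\eps}.
\end{equation}
In particular,
\[
\inf_{n\in\N}\ \oP\big(t(nx)<t((n+1)x)\big)\ge1-C|x|^{-1/6+\eps},
\]
and, for all but finitely many $x\in\Zd$,
\[
\oE[t(nx)]<\oE[t((n+1)x)]\qquad\text{for every }n\in\N.
\]
\end{theorem}

Our second result concerns increments that need not point along the ray. It says that, on all scales between the microscopic and the macroscopic one, the infection arrives as a plane wave. Since $\mu$ is convex, its hypothesis holds in almost every direction.

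\begin{theorem}[Local flatness]\label{thmFlat}
Suppose that $\mu(u_0)=1$ and that $\mu$ is differentiable at $u_0$. Let $z_k,y_k\in\Zd$ satisfy $z_k/\mu(z_k)\to u_0$, $|y_k|\to\infty$ and $|y_k|/|z_k|\to0$. Then
\[
\frac1{|y_k|}\,\oE\,\big|t(z_k+y_k)-t(z_k)-\nabla\mu(u_0)\cdot y_k\big|\longrightarrow0 .
\]
\end{theorem}

\subsection{Outline of proof and a comparison principle}\label{outlineSec}
We first need a rate in the shape theorem. The following bound is a counterpart of results of Kesten \cite{Keste93} and Alexander \cite{Alexa97} for first-passage percolation. It is only a tool here, and we have not tried to optimize it.

\begin{proposition}\label{propRate}
Let $\beta>1/2$. For $n\ge1$, uniformly over $x\in\Rd$ with $|x|\le n$,
\[
\oP\big(|t(x)-\mu(x)|>n^\beta\big)=O(n^{-\infty})\qquad\text{and}\qquad\oE|t(x)-\mu(x)|\le Cn^\beta .
\]
\end{proposition}

Combined with the estimate of \cite{HHV} on essential hitting times, this shows that increments are rarely too large. The difficulty is to show that they are rarely too small. Fix $u\in\Rd$ with $\mu(u)=1$, and define the mean \emph{shortfall} of a step of length $m$ ending at $x\in\Rd$ by
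\[
G_m(x)=\oE\big[\big(t(x-mu)+m-t(x)\big)^+\big].
\]
By telescoping, $G_m$ is small on average along the ray through $u$. The core of the paper is a Harnack-type inequality, which prevents $G_m$ from being large at isolated places.

\begin{proposition}\label{propComp}
Let $5/6<\alpha<1$. There is $C$, not depending on $u$, such that for all integers $1\le m\le s$ and $0\le j\le s$, and all real $n\ge100s^{5/3}$,
\[
G_m(nu)\le C\,G_m((n-j)u)+Cs^\alpha .
\]
\end{proposition}

Here is the idea. Take a graphical construction that shows a shortfall at $nu$, and an infection path leading to $nu$. We would like to cut out some time slabs and shift the remaining pieces so that the path stays connected, thereby producing a shortfall at $(n-j)u$. For deterministic shifts this operation preserves the law. But the correct shifts depend on the path. If the asymptotic shape has flat pieces, they need not even be close to the direction $u$.

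We therefore use many slabs, at random times, so that the \emph{sum} of the displacements of the path across them is nearly parallel to $u$. We then consider all vectors of shifts at once. Making the slabs thinner corresponds to moving such a vector towards the nearest vector for which a connection exists with the slabs removed altogether. This map is injective and shrinks volume by a bounded factor. That observation goes back to Kneser's work on parallel sets \cite{Knese51}, see also \cite{Stach76}.

A second obstacle is that an infection path cannot wait, so a local defect may change a distant hitting time by a large amount. We handle this by a restart argument, run simultaneously for the process and its dual.

\subsection{Discussion and open problems}
\subsubsection{First-passage percolation}
Averaging along a ray is the standard way to bound increments of passage times from below. It underlies the coexistence proofs of Garet and Marchand \cite{GaretMarch05} and Hoffman \cite{Hoffm05}, and the construction of Busemann functions by Damron and Hanson \cite{DamroHanso14}. The question whether mean passage times increase along a ray goes back to Hammersley and Welsh \cite{HammeWelsh65}. Positive answers were given by Howard \cite{Howar01} at large distances in a rotation-invariant model, and by Gou\'er\'e \cite{Gouer14} under a restriction on the support of the weights. For the contact process in dimension $d\ge2$, the closest earlier result that we know of is \eqref{eq:HHV}.

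\subsubsection{Small steps and the exponent}
We do not prove that $\oE[t((n+1)x)-t(nx)]\to\mu(x)$ for each fixed $x$. Estimate \eqref{eq:real} below shows that the averages of this sequence over windows of length $k$ converge to $\mu(x)$ as $k\to\infty$, uniformly in the position of the window. It does not exclude oscillations on bounded scales.

We do not expect the exponent $5/6$ to be optimal. With $r$ slabs of duration $s$, it balances a sampling error $s/\sqrt r$ against a loss of about $\sqrt s$ per slab. For $d=1$, the central limit theorem of \cite{GalvePresu87} rules out any exponent below $1/2$.

\subsection{Organization of the paper}
Section~\ref{rateSec} collects the known estimates that we use and proves Proposition~\ref{propRate}. Section~\ref{compSec} contains the proof of Proposition~\ref{propComp}. The two theorems are deduced in Section~\ref{thmSec}.

\section{Proof of Proposition~\ref{propRate}}\label{rateSec}

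\subsection{Known estimates}
We rely on the following published results.
\begin{enumerate}
\item[(K1)] For $s\ge0$, we have $\P(\xi^o_s\ne\varnothing)\le\rho+Ce^{-cs}$ and $\oP(o\in\xi_s^{\Zd}\setminus\xi^o_s)\le Ce^{-cs}$ \cite[Proposition~5]{GaretMarch12}. The process started from a finite set $A$ dies out with probability at most $e^{-c\#A}$ \cite[Theorem I.2.30]{Ligge99}.
\item[(K2)] The \emph{essential hitting time} $\sigma(x)$ of Garet and Marchand is a time at which $x$ is infected. Under $\oP$, the graphical construction seen from $(x,\sigma(x))$ has law $\oP$ and is independent of $\sigma(x)$, and $\sigma(x)/\mu(x)\to1$ almost surely as $|x|\to\infty$ \cite[Lemma 8, Theorem 3]{GaretMarch12}. Moreover $\oE[e^{c\sigma(x)}]\le e^{C|x|}$ \cite[Theorem 15]{GaretMarch14}.
\item[(K3)] For $x,y\in\Zd$ and $L>0$, we have $\oP(\sigma(x)-t(x)>L)\le C\exp(-L^c)$ and $\oE[|t(x)-t(y)|^2]\le C|x-y|^2$ \cite[Proposition 1.3, Theorem 1.2]{HHV}.
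\end{enumerate}

Applying (K1) to the construction seen from $(x,\sigma(x))$ gives, for $0\le b\le s$,
\begin{equation}\label{eq:couple}
\oP\big(x\in\xi_s^\Zd\setminus\xi^o_s\big)\le\oP(\sigma(x)>b)+Ce^{-c(s-b)}.
\end{equation}
Put $F(x,s)=\P(x\in\xi^o_s)$, and note that $F(x+y,s+s')\ge F(x,s)F(y,s')$. By Harris' inequality and self-duality, $\P(o\rs\infty,\ x\in\xi^\Zd_s)\ge\rho^2$. Hence
\begin{equation}\label{eq:F}
F(x,s)\ge\rho^2-\oP(\sigma(x)>b)-Ce^{-c(s-b)}.
\end{equation}

The mean number of sequences of $q$ consecutive arrows that start from $(o,0)$ and end by time $s$ is $(2d\lambda s)^q/q!$. So, with $M=2d\lambda e^2$,
\begin{equation}\label{eq:jumps}
\P\big(\text{some path from $(o,0)$ makes at least $q$ jumps by time $s$}\big)\le e^{-q},\qquad q\ge Ms.
\end{equation}
A union bound over the first offending interval and the position at its start then yields
\begin{equation}\label{eq:unit}
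\P\left(\begin{array}{c}\text{some path from $(o,0)$ makes more than $\log^2n$ jumps}\\ \text{in $[k,k+1]$ for some integer $k\le n^2$}\end{array}\right)=O(n^{-\infty}).
\end{equation}

\subsection{Reduction to two lemmas}
The first lemma gives concentration around some deterministic value, and the second one locates this value.

\begin{lemma}\label{concLem}
Let $\beta>1/2$. There are numbers $\nu(v)$, $v\in\Zd$, such that
\[
\oP\big(|t(v)-\nu(v)|>|v|^\beta\big)=O(|v|^{-\infty}).
\]
\end{lemma}

\begin{lemma}\label{halfLem}
For every $v\in\Zd$ with $|v|$ large, there is an integer $s$ with $\mu(v)\le s\le\mu(v)+C\log^2|v|$ and $F(v,s)\ge|v|^{-C}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{propRate}]
Let $|v|$ be large. With $s$ as in Lemma~\ref{halfLem}, (K1) gives $\oP(t(v)\le s)\ge|v|^{-C}/2$. Lemma~\ref{concLem} therefore forces $\nu(v)\le s+|v|^\beta\le\mu(v)+2|v|^\beta$.

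Iterating the regeneration in (K2) gives $\oE[t(kv)]\le k\oE[\sigma(v)]$. By Fatou's lemma, (K3), Lemma~\ref{concLem} and the Cauchy--Schwarz inequality,
\[
\mu(v)\le\oE[\sigma(v)]\le\oE[t(v)]+C\le\nu(v)+2|v|^\beta .
\]
As $\beta>1/2$ is arbitrary, the first claim follows for $\sqrt n\le|x|\le n$. For $|x|\le\sqrt n$ it follows from the exponential moment in (K2). The second claim follows from the first by Cauchy--Schwarz.
\end{proof}

The proof of Lemma~\ref{concLem} uses martingale differences, as in \cite{Keste93}.

\begin{proof}[Proof of Lemma~\ref{concLem}]
Let $n=|v|$ be large. Fix $\delta\in(0,1/10)$ with $1/2+3\delta<\beta$ and put $\ell=\lceil n^\delta\rceil$. By (K2), we can choose an integer $N\in[n,Cn]$ with $\oP(t(v)>N/2)\le e^{-n}$. Let $A=\{x\in\Zd:|x|\le\ell\}$ and
\[
T=N\wedge\inf\{s\ge0:v\in\xi^A_s\},\qquad\nu(v)=\E[T].
\]
Call a space-time point \emph{forward good} if an infection path of duration $\ell$ starts there, and \emph{backward good} if one ends there. Call a graphical construction \emph{tame} if $A\times\{0\}$ contains a forward good point and if the following hold for all sites $x,y$ of norm at most $n^2$ and all integers $k,k'\in[0,n^2]$.
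\begin{enumerate}
\item[(a)] No path from $(x,k)$ makes more than $\ell^{3/2}$ jumps by time $k+3\ell$.
\item[(b)] If $(x,k)$ is forward good and $|x-y|\le3\ell^{3/2}$, then $(x,k)\rs(y,s)$ for some $s\le k+\ell^2$. If in addition $k'\ge k+\ell^2$ and $(y,k')$ is backward good, then $(x,k)\rs(y,k')$.
\end{enumerate}
Tameness fails with probability $O(n^{-\infty})$. This follows from (K1), used in both time directions, together with (K2), \eqref{eq:couple} and \eqref{eq:jumps}. By (a), the sites that occur below have norm at most $n^2$.

\emph{Step 1: surgery.} Let $0\le k<N$ be an integer. Suppose that $\omega'$ arises from $\omega$ by replacing the time interval $[k,k+j]$, where $j\in\{0,1\}$, with a piece of duration $\ell^2$ or $\ell^2+1$. We claim that, if both constructions are tame,
\begin{equation}\label{eq:surgery}
T(\omega')\le T(\omega)+2\ell^2 .
\end{equation}
We may assume $k<T(\omega)<N$. Let $\gamma$ be a path in $\omega$ from $A\times\{0\}$ to $(v,T(\omega))$. If $k\ge\ell$, let $(x,k_0)=(\gamma(k-\ell),k-\ell)$. Otherwise let $(x,k_0)$ be a point of $A\times\{0\}$ that is forward good in $\omega'$. In both cases $(x,k_0)$ is infected and forward good in $\omega'$, and by (a) the path $\gamma$ stays within distance $3\ell^{3/2}$ of $x$ during $[k,k+\ell+1]$.

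If $T(\omega)\le k+\ell+1$, then (b) gives $T(\omega')\le k+\ell^2$. Otherwise the copy in $\omega'$ of the point $(\gamma(k+\ell+1),k+\ell+1)$ is backward good. By (b) it is reached from $(x,k_0)$, and from there we follow the copy of $\gamma$. This proves \eqref{eq:surgery}.

\emph{Step 2: concentration of $T$.} Let $\cF_k$ be generated by the construction up to time $k$, and let $Z_k=\E[T\mid\cF_k]$, so that $Z_N=T$. Using an independent piece of duration $\ell^2$, we build three constructions from $\omega$. In $\omega_1$ this piece replaces $[k,k+1]$. In $\omega_2$ the interval $[k,k+1]$ is deleted. In $\omega_3$ the piece is inserted at time $k+1$.

Given $\cF_{k+1}$, both $T(\omega_1)$ and $T(\omega_2)$ have mean $Z_k$, whereas $T(\omega)$ and $T(\omega_3)$ have mean $Z_{k+1}$. Applying \eqref{eq:surgery} to the pairs $(\omega,\omega_1)$ and $(\omega_2,\omega_3)$, we obtain
\[
|Z_{k+1}-Z_k|\le2\ell^2+N\,\P\big(\text{one of $\omega,\omega_1,\omega_2,\omega_3$ is not tame}\bigm|\cF_{k+1}\big).
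\]
The increments are thus at most $3\ell^2$ outside an event of probability $O(n^{-\infty})$, and they never exceed $N$. Truncating them at $3\ell^2$ and recentering changes their sum by $O(n^{-\infty})$ in $L^1$. Azuma's inequality now gives
\[
\P\big(|T-\nu(v)|>\sqrt n\,\ell^3\big)=O(n^{-\infty}).
\]

\emph{Step 3: from $T$ to $t(v)$.} Clearly $T\le t(v)$. This gives the required lower bound on $t(v)$, and also $\nu(v)\le N/2+\sqrt n\,\ell^3$. Let $\widetilde T$ be the value of $T$ in the construction shifted by time $\ell^2$. Suppose that $\omega$ is tame, $o\rs\infty$ and $\widetilde T<N$. Then the point at time $\ell^2+\ell$ of a path realizing $\widetilde T$ is backward good, and is reached from $(o,0)$ by (a) and (b). Hence $t(v)\le\ell^2+\widetilde T$, and Step 2 applied to $\widetilde T$ gives the upper bound.
\end{proof}

For Lemma~\ref{halfLem} we cut a path into boundedly many pieces and reassemble them into two halves with equal displacement. This device is due to Burago \cite{Burag92} in the setting of periodic metrics. We use the Hobby--Rice theorem \cite{HobbyRice65}: if $f\colon[0,s]\to\R^{d+1}$ is integrable, then $[0,s]$ can be cut into at most $d+2$ intervals, each colored $+$ or $-$, so that $f$ has the same integral over both colors.

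\begin{proof}[Proof of Lemma~\ref{halfLem}]
We first show that there are constants $C_1,C_2$ such that, for $n=|v|$ large and all integers $s\le n^2$,
\begin{equation}\label{eq:half}
F(2v,s)\le n^{C_2}F(v,s')^2+O(n^{-\infty}),\qquad\text{where }s'=\big\lceil s/2+C_1\log^2n\big\rceil .
\end{equation}
Let $\gamma$ be a path from $(o,0)$ to $(2v,s)$, and assume that the event in \eqref{eq:unit} does not occur. Apply the Hobby--Rice theorem to the function equal to $(\gamma(k+1)-\gamma(k),1)$ on $[k,k+1)$, and round the cut times to integers. The space-time increments of $\gamma$ over the intervals of color $\pm$ then add up to $(v_\pm,s_\pm)$, where $|v_\pm-v|+|s_\pm-s/2|\le C\log^2n$.

There are at most $n^C$ choices for the cut times, the colors, and the positions of $\gamma$ at the cut times. For each choice, the connections over the different intervals are independent. By supermultiplicativity of $F$, they all occur with probability at most $F(v_+,s_+)F(v_-,s_-)$. If $C_1$ is large, then \eqref{eq:F} and (K2) give $F(v-v_\pm,s'-s_\pm)\ge\rho^2/2$, so that $F(v_\pm,s_\pm)\le2\rho^{-2}F(v,s')$. This proves \eqref{eq:half}.

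Now let $s_J=\lceil2^J(\mu(v)+1)\rceil$. By \eqref{eq:F} and (K2), we can take $J$ so large that $F(2^Jv,s_J)\ge\rho^2/2$. For $0\le j<J$, define $s_j=\lceil s_{j+1}/2+C_1\log^2(2^jn)\rceil$. Then
\[
2^j\mu(v)\le s_j\le2^j(\mu(v)+1)+C\log^2(2^jn),
\]
with $C$ independent of $J$. For large $n$, downward induction using \eqref{eq:half} gives $F(2^jv,s_j)\ge(2^jn)^{-2C_2}$ for all $j\le J$. The case $j=0$ is the lemma.
\end{proof}

\section{Proof of Proposition~\ref{propComp}}\label{compSec}

By (K3),
\begin{equation}\label{eq:lip}
G_m(x)\le Cm\qquad\text{and}\qquad|G_m(x)-G_m(y)|\le C(1+|x-y|).
\end{equation}
So we may assume that $s$, and hence $n$, is large. Throughout this section,
\[
\beta=\alpha-\tfrac13\in\big(\tfrac12,\tfrac23\big),\qquad r=\lfloor s^{1/3}\rfloor,\qquad g=\lceil3s^\beta\rceil,\qquad\Lambda=\lceil n^{3/4}\rceil,\qquad v=[mu].
\]
These parameters satisfy
\begin{equation}\label{eq:param}
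s\le n^{3/5},\qquad r\le n^{1/5},\qquad r^2s\le n/100,\qquad rg+s/\sqrt r\le Cs^\alpha .
\end{equation}
For $a=(a_1,\dots,a_r)\in(\Rd)^r$ we write $\Sigma a=a_1+\dots+a_r$. We also put $\bar u=(u,\dots,u)$ and $\cB=\{a\in(\Rd)^r:\max_i\mu(a_i)\le1\}$.

\subsection{Stacks}
Given $h=(h_0,\dots,h_r)\in\N^{r+1}$, take the following independent graphical constructions, which we call \emph{pieces}: \emph{blocks} $0,\dots,r$ of durations $h_0,\dots,h_r$, \emph{slabs} $1,\dots,r$ of duration $2s$, and a \emph{cap} of duration $\Lambda$. A piece \emph{carries $x$ to $y$ in time $\tau$} if $(x,0)\rs(y,\tau)$ in it.

Let $\tau\in[0,2s]$ be an integer and let $a\in(\Rd)^r$. A \emph{chain} for $(a,\tau)$ is a sequence of sites $x_0=o,y_0,x_1,y_1,\dots,x_r,y_r$ such that
\begin{enumerate}
\item[(i)] block $i$ carries $x_i$ to $y_i$ in time $h_i$, for $0\le i\le r$;
\item[(ii)] slab $i$ carries $y_{i-1}$ to $x_i+[a_i]$ in time $\tau$, for $1\le i\le r$.
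\end{enumerate}
We define two random subsets of $(\Rd)^r$:
\begin{align*}
Y_\tau&=\{a:\text{for some chain, the cap carries $y_r$ to $o$ in a time at most $\Lambda$}\},\\
Y'_\tau&=\{a:\text{for some chain, the cap carries $y_r$ to $-v$ in a time at most $\Lambda-m$}\}.
\end{align*}

To interpret these sets, keep only the first $\tau$ time units of each slab. Place block $0$, slab $1$, block $1$, \dots, slab $r$, block $r$ and the cap on top of one another, translating block $i$ and the piece just above it by $[a_1]+\dots+[a_i]$. The resulting \emph{stack} is an ordinary graphical construction of duration $D=|h|+r\tau+\Lambda$. Let $z=[a_1]+\dots+[a_r]$. Then $a\in Y_\tau$ means that, in the stack, the process started from $o$ occupies $z$ at some time in $[D-\Lambda,D]$. Likewise, $a\in Y'_\tau$ means that it occupies $z-v$ at some time in $[D-\Lambda,D-m]$.

We average over the positions of the slabs and sum over the total duration. Let $I$ be the set of integers $H$ with $|H+rs+\Lambda-n|\le\Lambda/4$. For an event $E$ depending on $h$ and the pieces, put
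\[
\br{E}=\sum_{H\in I}\binom{H+r}{r}^{-1}\sum_{h:\,|h|=H}\P_h(E),
\]
where $\P_h$ is the law of the pieces. This is a measure of total mass $\#I\le\Lambda$. Call $(a,\tau)$ \emph{admissible} if $\mu(\Sigma a-nu)\le2s$ and $r|\tau-s|\le2s$.

We need three properties of this measure. The first relates it to the shortfall.

\begin{lemma}\label{identLem}
If $(a,\tau)$ and $(a,\tau')$ are admissible, then
\begin{align}
\br{a\in Y_\tau\setminus Y'_\tau}&=\rho\,G_m(\Sigma a)+O(r),\label{eq:id1}\\
\br{a\in Y_\tau}-\br{a\in Y_{\tau'}}&=\rho\,r(\tau-\tau')+O(1).\label{eq:id2}
\end{align}
\end{lemma}

The second says that thicker slabs can make up for a change of the shifts, even if this change depends on the configuration.

\begin{lemma}[Insertion]\label{insLem}
Let $0\le\tau'<\tau\le2s$ be integers and let $0\le R\le\tau-\tau'-g$. For every $a\in(\Rd)^r$,
\[
\br{a\in(Y_{\tau'}+R\cB)\setminus Y_\tau}\le Cr\qquad\text{and}\qquad\br{a\in(Y'_{\tau'}+R\cB)\setminus Y'_\tau}\le Cr .
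\]
\end{lemma}

The third describes what happens when the slabs are removed. For a constant $C_*$, let
\[
X=\big(Y_0\cap(\Zd)^r\big)+s\bar u,\qquad\cK=\big\{w\in(\Rd)^r:\ s\bar u+w\in(s+g)\cB,\ \ |\Sigma w|\le C_*s\sqrt r\big\}.
\]
The random set $X$ is locally finite. The set $\cK$ is compact and convex, and contains $0$ in its interior.

\begin{lemma}[Deletion]\label{delLem}
The constant $C_*$ can be chosen so that, whenever $(a,s)$ is admissible,
\[
\br{a\in(X+\cK)\setminus Y'_s}\ge\tfrac12\br{a\in Y_s\setminus Y'_s}-1 .
\]
\end{lemma}

We postpone the proofs of these lemmas and first derive the proposition.

\subsection{The contraction argument}
\begin{proof}[Proof of Proposition~\ref{propComp}]
Put $\theta=j/(rs)\in[0,1/r]$ and
\[
\tau_-=s-\lceil\theta(s+g)\rceil-g,\qquad\tau_+=\lceil(1-\theta)(s+g)\rceil+g .
\]
Then $3g\le\tau_+-\tau_-\le3g+2$ and $r|\tau_\pm-s|\le j+Crg\le2s$. Consider the random sets
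\[
S=(X+\cK)\setminus\big(Y'_{\tau_-}+\theta(s+g)\cB\big),\qquad S'=\big(Y_0+(1-\theta)(s+g)\cB\big)\setminus Y'_{\tau_-}.
\]

\emph{Step 1: the sizes of $S$ and $S'$.} Suppose that $\mu(\Sigma a-nu)\le2s$. Lemma~\ref{insLem} with $(\tau',\tau)=(\tau_-,s)$, followed by Lemma~\ref{delLem} and \eqref{eq:id1}, gives
\begin{equation}\label{eq:S}
\br{a\in S}\ge\br{a\in(X+\cK)\setminus Y'_s}-Cr\ge\tfrac\rho2\,G_m(\Sigma a)-Cr .
\end{equation}
Suppose that $\mu(\Sigma b-nu)\le2s$. Lemma~\ref{insLem} with $(\tau',\tau)=(0,\tau_+)$ gives
\[
\br{b\in S'}\le Cr+\br{b\in Y_{\tau_+}\setminus Y_{\tau_-}}+\br{b\in Y_{\tau_-}\setminus Y'_{\tau_-}} .
\]
By \eqref{eq:id2} and Lemma~\ref{insLem} with $R=0$,
\[
\br{b\in Y_{\tau_+}\setminus Y_{\tau_-}}=\br{b\in Y_{\tau_+}}-\br{b\in Y_{\tau_-}}+\br{b\in Y_{\tau_-}\setminus Y_{\tau_+}}\le Crg .
\]
Together with \eqref{eq:id1}, this shows that
\begin{equation}\label{eq:Sprime}
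\br{b\in S'}\le\rho\,G_m(\Sigma b)+Crg .
\end{equation}

\emph{Step 2: an injection from $S$ to $S'$.} Fix $h$ and the pieces. The gauge $\|w\|=\inf\{\kappa>0:w\in\kappa\cK\}$ is subadditive and positively homogeneous. For $a\in X+\cK$, let $\pi(a)$ be the lexicographically first minimizer of $\|a-p\|$ over $p\in X$. Define
\[
\Phi(a)=a-\theta\,(a-\pi(a))\in X+\cK .
\]
We claim that $\pi(\Phi(a))=\pi(a)$. Let $p\in X$ satisfy
\[
\|\Phi(a)-p\|\le\|\Phi(a)-\pi(a)\|=(1-\theta)\|a-\pi(a)\| .
\]
Then
\[
\|a-p\|\le\theta\|a-\pi(a)\|+\|\Phi(a)-p\|\le\|a-\pi(a)\| .
\]
So $p$ is a minimizer for $a$, and all these inequalities are equalities. Thus $\pi(a)$ is a minimizer for $\Phi(a)$, and it precedes all others. This proves the claim.

It follows that $\Phi$ is injective. On each of the countably many Borel sets $\pi^{-1}(p)$, it is a homothety of ratio $1-\theta$. Hence the map $\Psi(a)=\Phi(a)-\theta s\bar u$ multiplies volumes by $(1-\theta)^{dr}\ge4^{-d}$.

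Let $a\in S$ and $b=\Psi(a)$. Write $\pi(a)=y+s\bar u$ with $y\in Y_0$, and $w=a-\pi(a)\in\cK$. Then
\begin{equation}\label{eq:ab}
b=y+(1-\theta)(s\bar u+w),\qquad a-b=\theta(s\bar u+w)\in\theta(s+g)\cB .
\end{equation}
The first identity gives $b\in Y_0+(1-\theta)(s+g)\cB$. The second one and the definition of $S$ give $b\notin Y'_{\tau_-}$. Therefore $\Psi(S)\subset S'$.

\emph{Step 3: integration over the shifts.} By \eqref{eq:ab}, we have $|a_i-b_i|\le Cs/r$ for every $i$, and $|\Sigma a-\Sigma b-ju|\le C_*s/\sqrt r$. Hence $\Psi$ maps $S\cap Q$ into $S'\cap Q'$, where
\begin{align*}
Q&=\big\{a:\ |a_i|\le s\text{ for }i<r,\ \ |\Sigma a-nu|\le s/\sqrt r\big\},\\
Q'&=\big\{b:\ |b_i|\le(1+C/r)s\text{ for }i<r,\ \ |\Sigma b-(n-j)u|\le(1+C_*)s/\sqrt r\big\}.
\end{align*}
In the coordinates $(a_1,\dots,a_{r-1},\Sigma a)$ these sets are products of balls, so $\vol(Q')\le C\vol(Q)$. By Step 2, $\vol(S\cap Q)\le4^d\vol(S'\cap Q')$. Integrating this with respect to $\langle\cdot\rangle$ and using Fubini's theorem, we get
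\[
\inf_{a\in Q}\br{a\in S}\le C\sup_{b\in Q'}\br{b\in S'} .
\]
Now \eqref{eq:S}, \eqref{eq:Sprime} and \eqref{eq:lip} yield
\[
G_m(nu)\le C\,G_m((n-j)u)+C\big(rg+s/\sqrt r\big),
\]
and the proposition follows from \eqref{eq:param}.
\end{proof}

\subsection{Proof of Lemma~\ref{identLem}}
Extend the stack independently to all positive times. As $|h|$ runs through $I$, the duration $D$ runs through the integers within distance $\Lambda/4$ of $n+r(\tau-s)=n+O(s)$. Both $\mu(z)$ and $\mu(z-v)+m$ equal $n+O(s)$, and $s=o(\Lambda)$.

By (K1) and Proposition~\ref{propRate}, one of the following holds outside an event of probability $O(n^{-\infty})$. Either the process dies before time $D-\Lambda$, or it survives and both $t(z)$ and $t(z-v)+m$ lie within $\Lambda/10$ of $n$. In the second case, $z$ and $z-v$ are first infected after time $D-\Lambda$. Up to events of probability $O(n^{-\infty})$, we therefore have
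\[
\{a\in Y_\tau\}=\{o\rs\infty,\ t(z)\le D\},\qquad\{a\in Y'_\tau\}=\{o\rs\infty,\ t(z-v)+m\le D\}.
\]
The extended stack has law $\P$ for every $h$. We sum over $D$, and bound the contribution of the exceptional event to the expectations by (K3) and Cauchy--Schwarz. This gives
\begin{align*}
\br{a\in Y_\tau\setminus Y'_\tau}&=\rho\,\oE\big[(t(z-v)+m-t(z))^+\big]+O(1),\\
\br{a\in Y_\tau}&=\rho\,\big(\max I+r\tau+\Lambda-\oE[t(z)]\big)+O(1).
\end{align*}
The second line implies \eqref{eq:id2}. Since $|z-\Sigma a|\le dr$ and $|v-mu|\le d$, the first line and (K3) imply \eqref{eq:id1}.\qed

\subsection{Proof of Lemma~\ref{insLem}}
We begin with the case of a single slab. The proof is a restart argument in the spirit of \cite{DurreGriff82,GaretMarch12}.

\begin{lemma}\label{restartLem}
Let $L\ge1$ be an integer, and let $\xi$ and $\hat\xi$ be independent contact processes with arbitrary initial sets. Call $k\in\N$ a \emph{meeting time} if $\mu(y-x)\le L-L^\beta$ for some $x\in\xi_k$ and $y\in\hat\xi_k$. Then, uniformly in $L$ and in the initial sets,
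\[
\sum_{k\ge0}\P\big(k\text{ is a meeting time},\ \xi_{k+L}\cap\hat\xi_k=\varnothing\big)\le C .
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:F} at time $q$ with $b=q-q^\beta/2$. Together with (K3) and Proposition~\ref{propRate} for an exponent in $(1/2,\beta)$, it gives
\begin{equation}\label{eq:inside}
F(x,q)\ge\rho^2-Cq^{-2}\qquad\text{whenever }q\ge1\text{ and }\mu(x)\le q-q^\beta .
\end{equation}
At the first meeting time, pick a pair $(x,y)$ as in the definition by some fixed rule, and start an \emph{attempt}. The attempt ends at the first integer time at which $x$ has no descendants in $\xi$ or $y$ has none in $\hat\xi$. At the first meeting time from then on we start the next attempt, and so forth. Attempts start at stopping times, and each lasts forever with conditional probability $\rho^2$. So the mean number of attempts is at most $\rho^{-2}$.

Every meeting time falls into some attempt. By the strong Markov property and self-duality, the conditional mean number of integer times $k$ during a given attempt for which $\xi_{k+L}\cap\hat\xi_k=\varnothing$ is at most
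\[
\sum_{i\ge0}\P\big(\xi^x_i\ne\varnothing,\ \hat\xi^y_i\ne\varnothing,\ \xi^x_{i+L}\cap\hat\xi^y_i=\varnothing\big)=\sum_{i\ge0}\Big(\P(\xi^o_i\ne\varnothing)^2-F(y-x,2i+L)\Big).
\]
Since $q\mapsto q-q^\beta$ increases on $[1,\infty)$, this is bounded by (K1) and \eqref{eq:inside}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{insLem}]
We treat $Y$, the argument for $Y'$ being identical. Let $L=\tau-\tau'$. For $0\le k\le r$, define the event $E_k$ like $\{a\in Y_\tau\}$, except that for $i>k$ condition (ii) is replaced by
\begin{enumerate}
\item[(ii$'$)] slab $i$ carries $y_{i-1}$, in time $\tau'$, to a site within $\mu$-distance $L-L^\beta$ of $x_i+[a_i]$.
\end{enumerate}
If $a-b\in R\cB$, then $\mu([a_i]-[b_i])\le R+C\le L-L^\beta$ by the choice of $g$. Thus $\{a\in Y_{\tau'}+R\cB\}\subset E_0$, while $E_r=\{a\in Y_\tau\}$. It suffices to show that $\br{E_{k-1}\setminus E_k}\le C$ for $1\le k\le r$.

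Condition on all pieces other than block $k-1$, slab $k$ and block $k$. This determines the set $A$ of sites $x_{k-1}$ that a chain can reach, and the set $\hat A$ of sites $y_k$ from which a chain can be completed. These sets are the same for $E_{k-1}$ and $E_k$, and they do not involve $h_{k-1}$ or $h_k$.

Run $\xi$ forward from $A$ through block $k-1$ and then slab $k$. Run $\hat\xi$ backward from $\hat A$ through block $k$, and translate it by $[a_k]$. These are independent contact processes, and
\begin{align*}
E_{k-1}&=\big\{\mu(y-x)\le L-L^\beta\text{ for some }x\in\xi_{h_{k-1}+\tau'},\ y\in\hat\xi_{h_k}\big\},\\
E_k&=\big\{\xi_{h_{k-1}+\tau'+L}\cap\hat\xi_{h_k}\ne\varnothing\big\}.
\end{align*}
Partition $\N^{r+1}$ into maximal half-lines along which $h_{k-1}$ and $h_k$ both increase by one and the other coordinates stay fixed. By Lemma~\ref{restartLem} and the Markov property, the sum of $\P_h(E_{k-1}\setminus E_k)$ over any such half-line is at most $C$.

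Let $H_1=\min I$ and $H_2=\max I$. Every half-line that meets $\{|h|\in I\}$ contains a point with $|h|\in\{H_2-1,H_2\}$. So there are at most $2\binom{H_2+r}r$ such half-lines, and
\[
\br{E_{k-1}\setminus E_k}\le C\binom{H_2+r}r\binom{H_1+r}r^{-1}\le C\Big(\frac{H_2}{H_1}\Big)^r\le Ce^{r\Lambda/H_1}\le C .
\]
The last step uses $H_1\ge n/2$ and $r\le n^{1/5}$.
\end{proof}

\subsection{Proof of Lemma~\ref{delLem}}
For an infection path $\gamma$ defined on $[0,N]$ and an integer $k\in[0,N-s]$, put $V_k=\gamma(k+s)-\gamma(k)$. Call $k$ \emph{fast} if $\mu(V_k)>s+s^\beta$. We first show that fast times are negligible along all paths at once. The counting is of the kind used for greedy lattice animals with sparse weights, cf.\ \cite{Marti02}.

\begin{lemma}\label{fastLem}
Let $N\ge s$ be an integer. With probability $1-O(N^{-\infty})$, uniformly in large $s$, every infection path of duration $N$ from $(o,0)$ satisfies $\sum_{k\text{ fast}}|V_k|\le N$.
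\end{lemma}

\begin{proof}
We have
\[
p:=\sum_{y:\ \mu(y)>s+s^\beta}F(y,s)\,e^{|y|/s}=O(s^{-\infty}).
\]
Indeed, $F(y,s)\le e^{-|y|}$ for $|y|\ge Ms$ by \eqref{eq:jumps}. For the remaining terms, $F(y,s)\le\oP(t(y)\le s)+Ce^{-cs}=O(s^{-\infty})$ by (K1) and Proposition~\ref{propRate}.

By \eqref{eq:jumps}, we may restrict attention to paths with at most $MN$ jumps. Suppose that such a path violates the bound. Then it has fast times $k_1<\dots<k_q$, all congruent modulo $s$, whose displacements $y_i=V_{k_i}$ satisfy $\sum_i|y_i|>N/s$. With $x_i=\gamma(k_i)$ and $(x_0,k_0)=(o,0)$, we also have
\[
\sum_{i=1}^q\big(|x_i-x_{i-1}|+k_i-k_{i-1}\big)\le(M+1)N .
\]
Put $\eta=1/(2(M+1)s^2)$. The last two inequalities imply
\[
1\le e^{-N/(2s^2)}\prod_{i=1}^q\exp\big(|y_i|/s-\eta|x_i-x_{i-1}|-\eta(k_i-k_{i-1})\big).
\]
For given $(k_i,x_i,y_i)_{i\le q}$, the connections $(x_i,k_i)\rs(x_i+y_i,k_i+s)$ use disjoint time intervals, so they all occur with probability $\prod_iF(y_i,s)$. Multiplying by the previous display and summing over all choices bounds the probability of a violation by
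\[
e^{-N/(2s^2)}\sum_{q\ge1}\big(C\eta^{-d-1}p\big)^q=e^{-N/(2s^2)}\,O(s^{-\infty}).
\]
This is $O(N^{-\infty})$, by the first factor if $s\le N^{1/4}$ and by the second one otherwise.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{delLem}]
Fix $H\in I$, let $h$ be uniform on $\{|h|=H\}$, and form the stack for $(a,s)$. The cap starts at time $N=H+rs=n+O(\Lambda)$. The law of the stack does not depend on $h$, so the stack and $h$ are independent. The starting times $k_1<\dots<k_r$ of the slabs are uniformly distributed among the increasing $r$-tuples in $\{0,\dots,N-s\}$ with gaps at least $s$.

The event $\{a\in Y_s\setminus Y'_s\}$ is determined by the stack. Fix a stack in this event for which the conclusion of Lemma~\ref{fastLem} holds and the event in \eqref{eq:unit} does not occur. Summed over $H$, the excluded stacks have mass $O(n^{-\infty})$. So it suffices to show that, given such a stack, $a\in X+\cK$ with probability at least $1/2$.

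Choose, as a function of the stack, a path $\gamma$ from $(o,0)$ that reaches $z$ at a time in $[N,N+\Lambda]$. It defines a chain with $x_i+[a_i]=y_{i-1}+V_{k_i}$. The same sites form a chain for $\tau=0$ and the shifts $[a_i]-V_{k_i}$. Hence $([a_i]-V_{k_i})_{i\le r}\in Y_0$, that is,
\[
a\in X+w,\qquad\text{where }w_i=V_{k_i}-su+a_i-[a_i].
\]
The terms $a_i-[a_i]$ are bounded. So, for large $s$, we have $w\in\cK$ as soon as
\begin{equation}\label{eq:sample}
\text{no $k_i$ is fast}\qquad\text{and}\qquad\Big|\sum_{i=1}^rV_{k_i}-rsu\Big|\le\tfrac12C_*s\sqrt r .
\end{equation}

Suppose for the moment that $k_1,\dots,k_r$ are independent and uniform on $\{0,\dots,N-s\}$. By Lemma~\ref{fastLem} there are at most $CN/s$ fast times, so some $k_i$ is fast with probability at most $Cr/s$. Since $\gamma$ makes at most $\log^2n$ jumps per unit interval, we have $\gamma(N-i)-\gamma(i)=nu+O(\Lambda\log^2n)$ for $0\le i<s$. The mean of $V_{k_1}$ is therefore
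\[
\frac1{N-s+1}\sum_{i=0}^{s-1}\big(\gamma(N-i)-\gamma(i)\big)=su+O\Big(\frac{s\Lambda\log^2n}n\Big)=su+O\big(s/\sqrt r\big).
\]
Let $\widetilde V_k=V_k$ if $k$ is not fast, and $\widetilde V_k=0$ otherwise. Then $|\widetilde V_k|\le Cs$, and by Lemma~\ref{fastLem} the means of $\widetilde V_{k_1}$ and $V_{k_1}$ differ by $O(1)$. By independence, $|\sum_i\widetilde V_{k_i}-rsu|$ has mean at most $Cs\sqrt r$. Markov's inequality now shows that \eqref{eq:sample} fails with probability at most $1/4$, provided that $C_*$ and $s$ are large.

By \eqref{eq:param}, two of the independent times are less than $s$ apart with probability at most $r^2s/(N-s+1)\le1/2$. Conditioning on the complementary event and sorting gives the true law of $(k_1,\dots,k_r)$. Under this law, \eqref{eq:sample} thus fails with probability at most $1/2$.
\end{proof}

\section{Proof of Theorems~\ref{mainThm} and~\ref{thmFlat}}\label{thmSec}

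Fix $\alpha\in(5/6,1)$. For $x,y\in\Rd$, the time $t(x+y)$ is at most $\sigma([x])$ plus the time that the infection started from $([x],\sigma([x]))$ needs to reach $[x+y]$. By (K2), (K3) and Proposition~\ref{propRate},
\begin{equation}\label{eq:upper}
\oE\big[\big(t(x+y)-t(x)-\mu(y)\big)^+\big]\le C(1+|y|)^\alpha .
\end{equation}

\subsection{Proof of Theorem~\ref{mainThm}}
Proposition~\ref{propComp} bounds the shortfall of one step by the average shortfall of $K$ consecutive steps, and these add up to the shortfall of one long step. We use this to pass to longer and longer steps, until Proposition~\ref{propRate} applies.

\begin{proof}[Proof of Theorem~\ref{mainThm}]
Fix $u$ with $\mu(u)=1$ and a real number $n\ge1$. Let
\[
\varphi=\max\big\{m^{-\alpha}G_m(nu):\ m\in\N,\ 1\le m\le n\big\}<\infty .
\]
Let $C_0$ be the constant of Proposition~\ref{propComp}, and fix an integer $K\ge2$ with $C_0K^{\alpha-1}\le1/2$. From now on, $c$ and $C$ may depend on $K$.

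Suppose first that $100(Km)^{5/3}\le n$. By \eqref{eq:upper}, $G_m(x)\le\oE[t(x-mu)+m-t(x)]+Cm^\alpha$ for every $x$. Telescoping gives
\[
\sum_{i=0}^{K-1}G_m((n-im)u)\le G_{Km}(nu)+Cm^\alpha\le\varphi\,(Km)^\alpha+Cm^\alpha .
\]
Apply Proposition~\ref{propComp} with $s=Km$ and $j=im$, and average over $0\le i<K$. We obtain
\[
m^{-\alpha}G_m(nu)\le C_0K^{\alpha-1}\varphi+C\le\varphi/2+C .
\]
Suppose next that $m\le n<100(Km)^{5/3}$, so that $m\ge cn^{3/5}$. Since $3\alpha/5>1/2$, Proposition~\ref{propRate} gives
\[
G_m(nu)\le\oE|t(nu)-n|+\oE|t((n-m)u)-(n-m)|\le Cn^{3\alpha/5}\le Cm^\alpha .
\]
Altogether $\varphi\le\varphi/2+C$, so $\varphi$ is bounded uniformly in $n$ and $u$.

Combine this with \eqref{eq:upper}, and use (K3) to round $m$ down to an integer. We conclude that
\begin{equation}\label{eq:real}
\oE\,\big|t(nu)-t((n-m)u)-m\big|\le C(1+m)^\alpha
\end{equation}
for all real $0\le m\le n$ and all $u$ with $\mu(u)=1$. The choice $u=x/\mu(x)$, $m=\mu(x)$ and $n=(k+1)\mu(x)$, for $k\in\N$, gives \eqref{eq:main}. Since $\mu(x)\ge c|x|$, the bound on the probability follows from Markov's inequality. Finally, $\oE[t((k+1)x)-t(kx)]\ge\mu(x)-C|x|^\alpha$ for every $k$, and this is positive when $|x|$ is large.
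\end{proof}

\subsection{Proof of Theorem~\ref{thmFlat}}
We compare both hitting times with those of two points on the ray, one behind and one ahead.

\begin{proof}[Proof of Theorem~\ref{thmFlat}]
We drop the index $k$. Fix $K\ge1$, and put $u=z/\mu(z)$ and $m=K|y|$. Eventually $m\le\mu(z)$. Write
\begin{align*}
t(z+y)-t(z)&=\big(t(z+y)-t(z-mu)\big)-\big(t(z)-t(z-mu)\big)\\
&=\big(t(z+mu)-t(z)\big)-\big(t(z+mu)-t(z+y)\big).
\end{align*}
By \eqref{eq:upper} and \eqref{eq:real}, there is a random variable $W\ge0$ with $\oE[W]\le C(K|y|)^\alpha=o(|y|)$ such that
\[
m-\mu(mu-y)-W\le t(z+y)-t(z)\le\mu(mu+y)-m+W .
\]
For fixed $K$, replacing $u$ by $u_0$ changes both bounds by $o(|y|)$. Differentiability of $\mu$ at $u_0$ gives
\[
\big|\mu(mu_0\pm y)-m\mp\nabla\mu(u_0)\cdot y\big|\le\delta(K)\,|y|,
\]
where $\delta(K)\to0$ as $K\to\infty$. The upper limit of the expression in the theorem is thus at most $\delta(K)$, for every $K$.
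\end{proof}

\end{document}
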